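\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremAB}{Theorem (Allen--Baker)}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\U}{\Upsilon}
\newcommand{\tU}{\tilde\Upsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dimh}{dim_H}

\begin{document}

\title{\bf A Homeomorphic Mass Transference Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
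\maketitle

\begin{abstract}
The general Mass Transference Principle of Allen and Baker shows that a $\limsup$ set $\La$ of thin neighbourhoods has full Hausdorff measure when suitably thickened neighbourhoods cover almost every point infinitely often. We prove that in $\R^n$ this transference is realised by a change of variables. Under the hypotheses that give $\cH^s(\La)=\infty$, a generic homeomorphism in a H\"older class with the critical exponent $s/n$ maps $\La$ onto a set of full Lebesgue measure. Its inverse can have any prescribed modulus of continuity weaker than Lipschitz. General dimension functions are allowed under a growth condition, and arbitrary shapes at the cost of a logarithm. The latter result characterises Falconer's sets with large intersection. In Ahlfors regular metric spaces, where such homeomorphisms need not exist, we map compact subsets of $\La$ onto every compact Ahlfors regular space with the critical exponent. We finish with an application to systems of linear forms.
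\end{abstract}

\section{Introduction}

\subsection{Background}

The Mass Transference Principle of Beresnevich and Velani \cite{BV} turns a Lebesgue measure statement about a $\limsup$ set of balls into a Hausdorff measure statement about smaller balls. Allen and Beresnevich \cite{ABer} replaced the balls by neighbourhoods of planes. Both results are contained in a theorem of Allen and Baker \cite{AB}, which we now recall.

A \emph{dimension function} is a left continuous non-decreasing function $f:(0,\infty)\to(0,\infty)$ with $f(r)\to0$ as $r\to0$. It is \emph{doubling} if $f(2r)\ll f(r)$. Here $a\ll b$ means $a\le Cb$ for a constant $C$, and $a\asymp b$ means $a\ll b\ll a$. Formulas and monotonicity conditions for such functions are only required for small arguments.

Let $(X,d)$ be a locally compact metric space. Let $g$ be a continuous, strictly increasing, doubling dimension function such that $\mu:=\cH^g$ satisfies
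\begin{equation}\label{reg}
\mu(B(x,r))\asymp g(r)\qquad(x\in X,\ 0<r<r_0).
\end{equation}
Write $\Delta(F,\delta):=\{x:d(x,F)<\delta\}$. A sequence of sets $(F_j)_{j\in\N}$ has the \emph{local scaling property} (LSP) with respect to $\ka\in[0,1)$ if, uniformly in $j$,
\[
\mu\big(B(x,r)\cap\Delta(F_j,\delta)\big)\asymp g(\delta)^{1-\ka}g(r)^\ka\qquad(x\in F_j,\ 0<\delta<r<r_1).
\]
For a dimension function $f$ and positive numbers $\U_j\to0$, put
\[
\La(\U):=\limsup_{j\to\infty}\Delta(F_j,\U_j),\qquad
\tU_j:=g^{-1}\bigg(\Big(\frac{f(\U_j)}{g(\U_j)^\ka}\Big)^{\frac1{1-\ka}}\bigg).
\]
We shall refer to the following hypotheses.
\begin{enumerate}
\item[\bf(H)] The sequence $(F_j)$ has the LSP with respect to $\ka$, and $f/g^\ka$ is a dimension function. The ratio $f/g$ is non-increasing and tends to $\infty$ at $0$. The set $\La(\tU)$ has full $\mu$-measure.
\end{enumerate}

\begin{theoremAB}
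If {\bf(H)} holds, then $\cH^f(B\cap\La(\U))=\cH^f(B)=\infty$ for every ball $B$ in $X$.
\end{theoremAB}

The statement in \cite{AB} also lets $f/g$ have a finite limit. In that case $\cH^f$ is a multiple of $\mu$, and we leave it aside.

Later work has mainly widened the hypotheses. Koivusalo and Rams \cite{KR} and Zhong \cite{Zh} treated arbitrary open sets, Daviaud \cite{Da} treated general measures, and Eriksson-Bique \cite{EB} treated complete metric spaces without \eqref{reg}. The conclusion has also been strengthened, to the content bound $\cH^f_\infty(B\cap\La(\U))\gg\cH^f_\infty(B)$; see \cite{EB} and He \cite{He}. This bound is an endpoint form of the large intersection property of Falconer \cite{Fa}, and in \cite{He} it is proved under {\bf(H)} for compact $X$.

All of these conclusions say that $\La(\U)$ is hard to cover. We ask whether there is a \emph{map} that performs the transference, taking $\La(\U)$ back to a set of full measure. In $\R^n$ the set $\La(\U)$ is residual, so by a theorem of Oxtoby and Ulam \cite{OU} some homeomorphism does this. Their theorem gives no modulus of continuity, and so it says nothing about Hausdorff measure. The modulus that corresponds to $\cH^f$ is $f^{1/n}$, and our aim is to attain it.

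\subsection{The Main Results}

A \emph{modulus} is a non-decreasing function $\ph:(0,1]\to(0,\infty)$ with $\ph(t)/t\to\infty$ as $t\to0$. For $u:\R^n\to\R^n$ let
\[
\|u\|_\ph:=\sup_x|u(x)|+\sup_{0<|x-y|\le1}\frac{|u(x)-u(y)|}{\ph(|x-y|)}.
\]
Given moduli $\ph$ and $\omega$, define the distance between two homeomorphisms of $\R^n$ by
\[
\varrho(h_1,h_2):=\|h_1-h_2\|_\ph+\|h_1^{-1}-h_2^{-1}\|_\omega .
\]
The homeomorphisms at finite distance from the identity form a complete metric space. Let $\cG_0$ be the set of bi-Lipschitz homeomorphisms that equal the identity outside a compact set, and let $\cG(\ph,\omega)$ be its closure in this space. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\cG(\ph,\omega)$.

We use strict forms of the two monotonicity conditions in {\bf(H)}.
\begin{enumerate}
\item[\bf(L)] For some $\theta>0$, the function $r^{-\theta}f(r)/g(r)^\ka$ is non-decreasing.
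\item[\bf(U)] For some $\theta>0$, the function $r^{\theta}f(r)/g(r)$ is non-increasing.
\end{enumerate}
When $f$ and $g$ are powers of $r$, both follow from {\bf(H)}.

\begin{theorem}\label{main}
Let $X=\R^n$ and $g(r)=r^n$, and suppose that {\bf(H)} holds. If $\ka>0$, suppose also that {\bf(L)} holds. Let $\omega$ be any modulus. Then $h(\La(\U))$ has full Lebesgue measure for generic $h\in\cG(f^{1/n},\omega)$.
\end{theorem}

A comparison of volumes (Lemma \ref{content}) recovers from this the conclusion of Allen and Baker, and also the content bound with constant $1$. The case $\ka=0$ is the setting of \cite{BV}, and there no extra condition is imposed. For the measures $\cH^s$ the theorem covers the whole range $\ka n<s<n$.

\begin{corollary}\label{power}
Let $(F_j)$ have the LSP in $\R^n$ with respect to $\ka$, and let $\ka n<s<n$. Suppose that $\La\big(\U^{(s-\ka n)/(n-\ka n)}\big)$ has full Lebesgue measure. Then for every $\ep>0$ and every modulus $\omega$ there is a homeomorphism $h$ of $\R^n$ such that $h(\La(\U))$ has full Lebesgue measure and, whenever $0<t=|x-y|\le1$,
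\[
|h(x)-h(y)|\le t+\ep t^{s/n},\qquad |h^{-1}(x)-h^{-1}(y)|\le t+\ep\,\omega(t).
\]
\end{corollary}

Both bounds are optimal. Section \ref{application} shows that the exponent $s/n$ cannot be raised. If $\La(\U)$ is null, then $h^{-1}$ maps a null set onto a set of full measure, so it cannot be Lipschitz.

If we give up a power of a logarithm, then neither {\bf(L)} nor the LSP is needed.

\begin{theorem}\label{shapes}
There is $\gamma=\gamma(n)$ with the following property. Let $f$ be a dimension function such that $r^{-n}f(r)$ is non-increasing and $r^{-\theta}f(r)$ is non-decreasing for some $\theta>0$. Let $E\subset\R^n$ be a $G_\delta$ set with $\cH^f_\infty(E\cap B(x,r))\gg r^n$ for all $x$ and all small $r$. Then $h(E)$ has full Lebesgue measure for generic
\[
h\in\cG\big(f(t)^{1/n}\log^\gamma(1/t),\ t\log^\gamma(1/t)\big).
\]
\end{theorem}

We use the description of Falconer's classes by content, as in \cite{He}. A $G_\delta$ set $E$ has \emph{large intersection in dimension $s$} if $\cH^t_\infty(E\cap B(x,r))\gg r^t$ for all $0<t<s$, all $x$ and all $r\le 1$.

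\begin{corollary}\label{falconer}
Let $0<s\le n$. A $G_\delta$ set $E\subset\R^n$ has large intersection in dimension $s$ if and only if, for all $0<\alpha<s/n$ and $0<\beta<1$, some $h\in\cG(t^\alpha,t^\beta)$ maps $E$ onto a set of full Lebesgue measure.
\end{corollary}

Theorem \ref{main} fails in general metric spaces (Example \ref{ex1}). What survives there is a map defined on a subset of $\La(\U)$.

\begin{theorem}\label{metric}
Suppose that {\bf(H)}, {\bf(L)} and {\bf(U)} hold in $X$. Let $Y$ be a compact metric space with a Borel measure satisfying $\mu_Y(B(y,r))\asymp g_Y(r)$ for small $r$, where $g_Y$ is a doubling dimension function. Then every ball in $X$ contains a compact set $K\subset\La(\U)$ for which there is a surjection $h:K\to Y$ with
\[
g_Y\big(d(h(x),h(y))\big)=o\big(f(d(x,y))\big)\qquad\text{uniformly as }d(x,y)\to0 .
\]
\end{theorem}

The conclusion implies $\cH^f(K)=\infty$. If $X$ is compact we may take $Y=X$. If $f(r)=r^s$, we obtain Lipschitz maps onto every compact Ahlfors $s$-regular space. The mapping theorems of Keleti, M\'ath\'e and Zindulka \cite{KMZ} and of Balka and Keleti \cite{BK} require a strict inequality between the dimensions, and at equality positive Hausdorff measure is not enough in general (see \cite{KMZ}).

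Example \ref{ex2} shows that {\bf(L)} cannot be omitted from Theorem \ref{metric}. In particular, the conclusion of that theorem does not follow from the content bound. We do not know whether {\bf(L)} can be omitted from Theorem \ref{main} when $\ka>0$. A typical excluded function is $f(r)=r^{\ka n}/\log(1/r)$. For such functions the content bound and Theorem \ref{shapes} give the result only up to a power of a logarithm. Removing this loss for planes would call for a version, with homeomorphisms, of Arnold's problem on critical H\"older maps between cubes. That problem was solved recently in \cite{BP,Sh}.

\subsection{Structure of the paper}

Section \ref{examples} gives the two examples, and Section \ref{prelim} collects standard tools. Section \ref{inflation} contains the main construction, a homeomorphism that inflates a thin set to a fixed proportion of a ball. We prove Theorems \ref{main} and \ref{shapes} in Section \ref{proofs} and Theorem \ref{metric} in Section \ref{metricproof}. Section \ref{application} treats linear forms.

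\section{Two examples in a metric space}\label{examples}

Let $X=[0,1]\times\Z_2$ with the maximum metric, where $\Z_2$ denotes the $2$-adic integers, and let $g(r)=r^2$. The segments $[0,1]\times\{z\}$ have the LSP with respect to $\ka=1/2$. Fix an infinite set $\mathcal M\subset\N$. For each $m\in\mathcal M$, list the segments with $z\in\{0,\dots,2^{m+1}-1\}$ and give them the width $\U_j=r_m$, where $f(r_m)/r_m=2^{-m}$. Then $\tU_j=2^{-m}$, so $\La(\tU)=X$.

\begin{example}\label{ex1}
Let $f(r)=r^s$ with $1<s<2$, so that {\bf(H)}, {\bf(L)} and {\bf(U)} hold. We have $\La(\U)=[0,1]\times W$ with $\dimh W\le s-1$. The second coordinate of a continuous map $h:X\to X$ is constant on segments, so it is a function $u(z)$. If $h$ is $s/2$-H\"older, then $\dimh u(W)\le2(s-1)/s<1$. Hence $h(\La(\U))$ is null.
\end{example}

\begin{example}\label{ex2}
Let $f(r)=r/\log(1/r)$, so that $r_m=\exp(-2^m)$, and {\bf(H)} and {\bf(U)} hold. Suppose that $K\subset\La(\U)$ and that $h:K\to X$ satisfies $d(h(x),h(y))^2\le f(d(x,y))$ whenever $d(x,y)$ is small. We show that $\mu(h(K))=0$ if $\mathcal M$ is sparse enough.

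Let $w(M)$ be the largest size of a set $S\subset\{1,\dots,M\}$ for which there are points $u_k\in\R\times\mathbb Q_2$, $k\in S$, with
\[
1\le d(u_k,u_l)\le2|k-l|^{1/2}\qquad(k\ne l).
\]
The function $w$ is subadditive, so $w(M)/M$ converges to its infimum $c$. Suppose that $c>0$. Given $N$, choose $q$ with $(N-1)w(q)<cNq$. An extremal set for $M=Nq$ must then meet each of the $N$ consecutive blocks of length $q$, so its gaps are at most $2q$. By the ultrametric inequality, the second coordinates of the $u_k$ form a set of diameter $\ll\sqrt q$. The first coordinates form a set of diameter $\ll\sqrt{Nq}$. Thus $cNq\le w(Nq)\ll q\sqrt N$, which is false for large $N$. Therefore $w(M)=o(M)$.

Now let $m\in\mathcal M$ be large and put $M_m=\lfloor r_m^{-1/2}\rfloor$. Let $\sigma$ be the least power of $2$ with $\sigma^2\ge2^{-m}r_m$. Cut each of the $2^{m+1}$ neighbourhoods into cells of length $r_m$, and group the cells into runs of $M_m$. The image of a cell has diameter at most $\sigma$. Since $f(t)\le2^{1-m}t$ for $t\le\sqrt{r_m}$, points in cells $k\ne l$ of one run have images at most $2|k-l|^{1/2}\sigma$ apart. Choose one image point for each cell that meets $K$, and pass to a maximal $\sigma$-separated subset. This shows that the image of a run is covered by $w(M_m)$ closed balls of radius $2\sigma$. So the images of the $2^{m+1}$ neighbourhoods have total outer measure
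\[
\ll 2^m(M_mr_m)^{-1}w(M_m)\sigma^2\ll w(M_m)/M_m .
\]
Choose $\mathcal M$ so that these numbers are summable, and apply the Borel--Cantelli lemma.
\end{example}

\section{Preliminaries}\label{prelim}

For $0<\rho\le\infty$, let $\cH^f_\rho(E)$ be the infimum of $\sum_if(r_i)$ over countable covers of $E$ by balls of radii $r_i\le\rho$. Then $\cH^f(E)=\lim_{\rho\to0}\cH^f_\rho(E)$, and $\cH^f_\infty$ is the Hausdorff content. Lebesgue measure is written $|E|$. We put
\[
U_N:=\bigcup_{j\ge N}\Delta(F_j,\U_j),\qquad\text{so that}\qquad\La(\U)=\bigcap_NU_N .
\]

\begin{lemma}\label{content}
Let $f$ be a dimension function such that $r^{-n}f(r)$ is non-increasing and unbounded, and let $\ph=f^{1/n}$. Suppose that $E\subset\R^n$ is mapped onto a set of full measure by homeomorphisms $h$ with $\|h-\id\|_\ph$ arbitrarily small. Then every ball $B$ of small radius $r$ satisfies $\cH^f(E\cap B)=\infty$ and $\cH^f_\infty(E\cap B)=f(r)$.
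\end{lemma}

\begin{proof}
Cover $E\cap B$ by balls of radii $r_i\le\rho\le r$, and let $\|h-\id\|_\ph<\ep$. The set $h(B)$ contains a ball of radius $r-\ep$. The image of the $i$th ball lies in a ball of radius $r_i+\ep\ph(r_i)\le(\rho/\ph(\rho)+\ep)\ph(r_i)$. Comparing volumes and letting $\ep\to0$ gives $\sum_if(r_i)\ge r^nf(\rho)/\rho^n$. The first assertion follows as $\rho\to0$. The second follows with $\rho=r$, since a cover that uses a larger ball costs at least $f(r)$.
\end{proof}

The next lemma takes the place of the $K_{G,B}$-Lemma of \cite{AB,BV}. The density argument that produces the factor $\lambda$ goes back to Cassels; compare \cite[Lemma 4]{AB}.

\begin{lemma}\label{cover}
Assume {\bf(H)}. Then $\tU_j\to0$ and $\tU_j/\U_j\to\infty$. Moreover, let $V\subset X$ be open with compact closure, and let $0<\lambda<1$, $\ep>0$ and $N\in\N$. Then there are finitely many disjoint closed balls
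\[
B_i=\overline B(z_i,\lambda\tU_{j_i})\subset V,\qquad z_i\in F_{j_i},\quad j_i\ge N,
\]
with $\mu(V\setminus\bigcup_iB_i)<\ep$.
\end{lemma}

\begin{proof}
The first limit holds because $f/g^\ka$ is a dimension function. The second holds because $g$ is doubling and $(g(\tU_j)/g(\U_j))^{1-\ka}=f(\U_j)/g(\U_j)\to\infty$.

Suppose that $E=V\setminus\bigcup_{j\ge N'}\Delta(F_j,\lambda\tU_j)$ has positive measure for some $N'$. Choose a density point $x$ of $E$ in $\La(\tU)$. For infinitely many $j$, the ball $B(x,2\tU_j)$ contains a ball of radius $\lambda\tU_j$ centred on $F_j$. The latter misses $E$ and carries a fixed proportion of the measure, which is a contradiction. Hence almost every point of $V$ lies in arbitrarily small balls of the stated form. Now apply Vitali's covering theorem. For doubling measures it does not require the balls to be centred at the points they cover.
\end{proof}

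We also use two classical results.

\emph{Frostman's lemma} \cite[Chapter 3 and Appendix B]{BiP}. A bounded Borel set $E\subset\R^n$ with $\cH^f_\infty(E)>0$ contains a compact set that supports a probability measure $\nu$ with $\nu(B(x,r))\le C_nf(r)/\cH^f_\infty(E)$ for all balls. We apply this only when $r^{-n}f(r)$ is non-increasing.

\emph{Christ's cubes} \cite[Theorem 11]{Ch}. Let $Y$ be as in Theorem \ref{metric}. There are $a\in(0,1)$ and, for each $q\ge0$, a finite family of disjoint open sets whose union has full measure in $Y$. These are the cubes of generation $q$. Each has diameter $\ll a^q$ and contains a ball of radius $\gg a^q$. Each cube of generation $q+1$ lies in one of generation $q$.

\section{The Inflation Lemma}\label{inflation}

In this section boxes and cubes have sides parallel to the axes, and the constants in $O(1)$ depend only on $n$. The \emph{natural map} between two boxes is the affine bijection whose linear part is positive and diagonal.

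\begin{lemma}\label{rearrange}
Let $P\ge2$, and let $A_1,\dots,A_p$ and $A'_1,\dots,A'_p$ be closed boxes in $[0,1]^n$ with all sides at least $1/P$. Suppose that the boxes of each family are at distance at least $1/P$ from each other and from the boundary of $[0,1]^n$. If $n=1$, suppose that the two families are in the same order. Then there is a $P^{O(1)}$-bi-Lipschitz homeomorphism of $\R^n$ that is the identity outside $[0,1]^n$ and is the natural map $A_k\to A'_k$ on each $A_k$.
\end{lemma}

\begin{proof}
For $n=1$, interpolate linearly. Let $n\ge2$. A \emph{slide} is a map which, in some orthonormal coordinates $(t,y)\in\R\times\R^{n-1}$, has the form
\[
(t,y)\mapsto\big((1-\beta(y))t+\beta(y)\zeta(t),\,y\big).
\]
Here $\beta$ is a Lipschitz cut-off with values in $[0,1]$, and $\zeta$ is an increasing piecewise linear bijection equal to the identity outside an interval of length $O(1)$. If $\beta$, $\zeta$ and $\zeta^{-1}$ are $S$-Lipschitz with $S\ge2$, the slide is an $S^{O(1)}$-bi-Lipschitz homeomorphism. Slides give the following two moves in the unit cube, each with bi-Lipschitz constant $\sigma^{-O(1)}$ for $\sigma\le1/2$.
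\begin{itemize}
\item A box can be sent by the natural map onto a smaller concentric box with sides at least $\sigma$. Use one slide for each coordinate, supported within distance $\sigma$ of the box.
\item A ball of radius $\sigma$ can be translated along a segment. Use one slide, supported within distance $3\sigma$ of the segment.
\end{itemize}
Moves with disjoint supports can be made simultaneously without increasing the constant.

Conjugate by the first move, applied to $[1/P,1-1/P]^n$. We may then assume that the centres $x_k$ of $A_k$ and $x'_k$ of $A'_k$ lie within $1/20$ of the centre of the unit cube. For a fixed unit vector $v$, a random unit vector $e$ satisfies $|v\cdot e|\le\eta$ with probability $O(\eta)$. Since $p\le P^n$, there are therefore orthonormal vectors $e,e'$ and a number $\sigma=P^{-O(1)}$ such that
\[
|(x_k-x_l)\cdot e|>6\sigma,\qquad|(x'_k-x'_l)\cdot e'|>6\sigma\qquad(k\ne l).
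\]
We take $\sigma$ smaller than a tenth of every side and every gap.

Shrink each $A_k$ to the concentric cube of diameter $2\sigma$. Translate these cubes from $x_k$ to $y_k:=x'_k+((x_k-x'_k)\cdot e)e$. The segments lie in the hyperplanes $x\cdot e=x_k\cdot e$, so the supports are disjoint. Next translate from $y_k$ to $x'_k$. These segments lie in the hyperplanes $x\cdot e'=x'_k\cdot e'$, so the supports are again disjoint. Finally expand the cubes to the boxes $A'_k$. All supports lie in the unit cube, and there are $O(1)$ rounds of moves.
\end{proof}

We now apply Lemma \ref{rearrange} at many scales. Sending nested cubes to larger nested boxes is the idea of Ponomarev's example \cite{Po}. Here the cubes must also be rearranged, since they may lie along a line or a surface. The widths of the gaps between them vary with the scale, so that the total loss of mass and volume stays bounded.

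\begin{lemma}[Inflation Lemma]\label{inflate}
Let $b_1,\dots,b_I$ be positive integers with
\[
\tfrac14\le b_{i+1}/b_i\le4,\qquad\sum_ib_i^{-1}\le(8n+8)^{-1},
\]
and put $\delta_0=1$ and $\delta_i=\delta_{i-1}/b_i$. Let $\nu$ be a probability measure supported in $\overline B(0,1/4)$. For $0\le i\le I$, suppose that every cube of side $\delta_i$ has measure at most $M_i$, and that in every grid of such cubes at most $N_i$ have positive measure. Assume that either
\begin{enumerate}[\rm(a)]
\item $(b_i)$ is non-decreasing, or
\item $M_i=A\delta_i^{l}$ and $N_i=A\delta_i^{-l}$ for some $A,l>0$, and $b_i\ge\max\{2A^2,4^{(n^2+n+1)/l}\}$ for all $i$.
\end{enumerate}
Then there is $\Phi\in\cG_0$, equal to the identity outside $B(0,\sqrt n)$, with
\begin{equation}\label{volume}
\big|\Phi\big(B(0,\sqrt n)\cap\Delta(\supp\nu,2\sqrt n\,\delta_I)\big)\big|\ge2^{-n}.
\end{equation}
Moreover, for some $D=D(n)$, the maps $u=\Phi-\id$ and $v=\Phi^{-1}-\id$ satisfy
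\begin{align}
|u(x)-u(y)|&\le\sum_{i=0}^{I-1}b_{i+1}^D\,M_i^{1/n}\min\{1,|x-y|/\delta_i\},\label{forward}\\
|v(x)-v(y)|&\le\sum_{i=0}^{I-1}b_{i+1}^D\,\delta_i\min\{1,N_i^{1/n}|x-y|\}.\label{backward}
\end{align}
\end{lemma}

\begin{proof}
Put $b_{I+1}=b_I$ and $\delta_{I+1}=\delta_I/b_I$. Note that every $b_i$ is at least $16$.

\medskip\noindent\emph{Selecting the cubes.}
For $\xi\in[0,\delta_1]^n$, divide $Q_0=\xi+[-\frac12,\frac12)^n$ into half-open cubes of side $\delta_i$. These are the cubes of level $i$. The \emph{core} $Q^\circ$ of such a cube is the concentric cube of side $\delta_i-2\delta_{i+1}$; it is a union of children of $Q$. The core of $Q_0$ contains $\supp\nu$. For random $\xi$ and $1\le i<I$, a given point of $\supp\nu$ lies outside the cores of level $i$ with probability at most $2n/b_{i+1}$. Fix $\xi$ for which the points lying outside the cores at one of these levels have mass at most $2n\sum b_i^{-1}$, and delete this mass.

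Write $\widehat Q$ for the parent of $Q$. As long as some cube $Q$ of level $1\le i\le I$ has remaining mass that is positive but less than
\[
b_i^{-1}\max\{N_i^{-1},\,b_i^{-n}\nu(\widehat Q)\},
\]
delete that mass. Each cube is treated at most once, so this costs at most $2\sum b_i^{-1}$. At least half of the mass remains. Let $w$ be the remaining measure, normalised to have mass $1$, and call $Q$ \emph{active} if $w(Q)>0$. An active cube of level $i\ge1$ lies in the core of its parent and satisfies
\begin{equation}\label{weights}
(b_iN_i)^{-1}\le w(Q)\le2M_i,\qquad w(Q)\ge b_i^{-n-1}w(\widehat Q).
\end{equation}
From now on cubes and cores are taken closed.

\medskip\noindent\emph{Selecting the target boxes.}
We attach to each active cube a box $T(Q)$ of volume $w(Q)$, starting with $T(Q_0)=Q_0$. Given $T(Q)$, cut off the boxes of the active children one at a time. Each cut is perpendicular to a longest side of the box that is left. If $n=1$, proceed from left to right.

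Let $Q$ have level $k-1$. A cut divides a box of volume $V\le w(Q)$, whose longest side is at least $V^{1/n}$, into two parts of volume at least $b_k^{-n-1}w(Q)$. So the new sides have length at least $b_k^{-n-1}w(Q)^{1/n}$. Consequently, if $Q$ has level $i\ge1$ and $Q_k\supset Q$ has level $k$, then every side of $T(Q)$ has length at least
\[
\min_{1\le k\le i}b_k^{-n-1}w(Q_k)^{1/n}.
\]
In case (a) this equals $b_i^{-n-1}w(Q)^{1/n}$. In case (b) the numbers $t_k=b_k^{-n^2-n-1}\delta_k^l$ are non-increasing, and \eqref{weights} gives
\[
b_k^{-n^2-n}w(Q_k)\ge t_k/A\ge t_i/A\ge b_i^{-n^2-n-2}w(Q).
\]
The product of the sides is $w(Q)$. Hence in both cases
\begin{equation}\label{sides}
\text{every side of $T(Q)$ lies between $b_i^{-O(1)}w(Q)^{1/n}$ and $b_i^{O(1)}w(Q)^{1/n}$.}
\end{equation}
Let $T'(Q)$ be $T(Q)$ shrunk about its centre by the factor $1-1/b_i$.

\medskip\noindent\emph{The map.}
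Let $\alpha_Q:Q^\circ\to T(Q)$ be the natural map. Fix an active cube $Q$ of level $i<I$ and let $R$ run through its active children. After rescaling $Q^\circ$ to the unit cube, the families $(R^\circ)$ and $(\alpha_Q^{-1}T'(R))$ satisfy the hypotheses of Lemma \ref{rearrange} with $P=b_{i+1}^{O(1)}$. For the first family this holds because the gaps are at least $\delta_{i+2}$. For the second it follows from \eqref{weights} and \eqref{sides}. Apply that lemma in every active core of level $i$. This gives a $b_{i+1}^{O(1)}$-bi-Lipschitz map $\tau_i$ which preserves each of these cores and is the identity elsewhere. Put
\[
\Phi_0=\id,\qquad\Phi_{i+1}=\Phi_i\circ\tau_i,\qquad\Phi=\Phi_I .
\]
By induction, on each active core $Q^\circ$ of level $i$ we have
\[
\Phi_i=a_i\alpha_Q+\text{constant},\qquad\text{where}\quad a_i=\Big(1-\frac2{b_1}\Big)\prod_{k=1}^i\Big(1-\frac1{b_k}\Big)\ge\frac12 .
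\]
Thus the active cores of level $I$ have images of total volume $a_I^n$. Every active cube meets $\supp\nu$, so \eqref{volume} follows.

The difference $\Phi_{i+1}-\Phi_i$ is continuous and vanishes outside the active cores of level $i$. Both maps send such a core onto the same box. By \eqref{weights} and \eqref{sides}, the difference is bounded by $b_{i+1}^{O(1)}M_i^{1/n}$ and has Lipschitz constant at most $b_{i+1}^{O(1)}M_i^{1/n}/\delta_i$. Similarly, $\Phi_{i+1}^{-1}-\Phi_i^{-1}$ vanishes outside the boxes $\Phi_i(Q^\circ)$. It is bounded by $\sqrt n\,\delta_i$ and has Lipschitz constant at most $b_{i+1}^{O(1)}\delta_iN_i^{1/n}$. Summing over $i$ gives \eqref{forward} and \eqref{backward}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{shapes}}\label{proofs}

\subsection{Strategy}

As in \cite{OU}, we use Baire's theorem in a space of homeomorphisms. Fix moduli $\ph,\omega$ and an open set $U\subset\R^n$. Call a closed ball $B$ \emph{$(c,\ep)$-good} if its radius is less than $\ep$ and there is $\Phi\in\cG_0$, equal to the identity outside $B$, with
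\[
\varrho(\Phi,\id)<\ep\qquad\text{and}\qquad|\Phi(U\cap B)|\ge c|B| .
\]
If $B$ has radius $\rho$, then $\Phi-\id$ and $\Phi^{-1}-\id$ are bounded by $2\rho$ and vanish off the interior of $B$. So to estimate $\varrho(\Phi,\id)$ it suffices to consider pairs with $|x-y|\le2\rho$.

\begin{lemma}\label{baire}
Let $0<c<1$. Suppose that for every $\ep>0$, every bounded open set $V$ contains finitely many disjoint $(c,\ep)$-good balls of total measure greater than $|V|-\ep$. Then $h(U)$ has full measure for generic $h\in\cG(\ph,\omega)$.
\end{lemma}

\begin{proof}
Fix an open ball $W$ and put $m(h)=|W\setminus h(U)|$. If $h_k\to h$ and $y\in h(U)$, then $h_k^{-1}(y)\in U$ for large $k$. By Fatou's lemma, $m$ is therefore upper semicontinuous. It suffices to show that $m$ has infimum $0$ on every non-empty open set $\mathcal O\subset\cG(\ph,\omega)$. Then $\{m=0\}$ is a dense $G_\delta$ set, and we let $W$ run through a countable cover of $\R^n$.

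Let $H\in\mathcal O\cap\cG_0$ be $L$-bi-Lipschitz and let $\eta>0$. Choose a compact set $G\subset U\cap H^{-1}(W)$ such that $V=H^{-1}(W)\setminus G$ satisfies $|H(V)|<m(H)+\eta$. Take good balls in $V$ as in the hypothesis, and let $\Phi$ be the composition of their maps. The supports are disjoint, so $\varrho(\Phi,\id)\ll\ep$.

We claim that $H\circ\Phi\to H$ as $\ep\to0$. The maps $H\circ\Phi-H$ and $(\Phi^{-1}-\id)\circ H^{-1}$ are bounded by $O_L(\ep)$. Over a distance $t\le1$, the first changes by at most
\[
O_L\big(\min\{\ep,\ t+\ep\ph(t)\}\big).
\]
This is $o(\ph(t))$ uniformly in $t$, because $t/\ph(t)\to0$ as $t\to0$. The second changes by $O_L(\ep\,\omega(t))$, as one sees by dividing a segment of length at most $Lt$ into $\lceil L\rceil$ parts. This proves the claim. In particular $H\circ\Phi\in\mathcal O$ for small $\ep$.

Let $J=|\det DH|$. Since the balls are small and almost fill $V$,
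\[
\liminf_{\ep\to0}\int_{\Phi(U\cap V)}J\ \ge\ c\int_VJ=c\,|H(V)| .
\]
Indeed, the inequality is clear for non-negative uniformly continuous functions, and it extends to $J$ by approximation in $L^1(V)$. The map $\Phi$ fixes $G$ and preserves $V$. Hence $m(H\circ\Phi)\le(1-c)(m(H)+\eta)+\eta$ for small $\ep$. So the infimum $m_0$ of $m$ on $\mathcal O\cap\cG_0$ satisfies $m_0\le(1-c)m_0$, and $m_0=0$.
\end{proof}

A homeomorphism commutes with intersections. It is therefore enough to verify the hypothesis of Lemma \ref{baire} for each $U=U_N$ in Theorem \ref{main}, and for each open $U\supset E$ in Theorem \ref{shapes}.

\subsection{Proof of Theorem \ref{main}}

Let $\ph=f^{1/n}$ and $0<\lambda<1$. Consider a ball $B=\overline B(z,\rho)$ with $z\in F_j$ and $\rho=\lambda\tU_j$, and put $r=\U_j$. By Lemma \ref{cover}, it suffices to show that $B$ is $(c,\ep)$-good when $\lambda$ is small and $j$ is large in terms of $\lambda$, with $c$ depending only on $n$. The implied constants below do not depend on $\lambda$ or $j$. As $j\to\infty$ we have $\rho\to0$ and $\rho/r\to\infty$. The definition of $\tU_j$ gives
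\begin{equation}\label{critical}
\rho^{1-\ka}r^\ka=\lambda^{1-\ka}\ph(r).
\end{equation}
We shall find $\Phi$, supported in $B$, with $|\Phi(B\cap\Delta(F_j,r))|\ge c|B|$, such that $\Phi^{-1}$ has bounded Lipschitz constant and $u=\Phi-\id$ satisfies
\begin{equation}\label{goal}
|u(x)-u(y)|\ll\lambda^{1-\ka}\ph(t)\qquad(t=|x-y|\le2\rho).
\end{equation}
This is enough, since the Lipschitz bound gives $\|\Phi^{-1}-\id\|_\omega\ll\rho+\sup_{t\le2\rho}t/\omega(t)\to0$.

\medskip\noindent\emph{The case $\ka=0$.}
Let $\Phi$ be the radial map about $z$ whose profile is piecewise linear with $0\mapsto0$, $r\mapsto\rho/2$ and $\rho\mapsto\rho$. Its inverse is $2$-Lipschitz, and $|u(x)-u(y)|\ll\rho\min\{1,t/r\}$. Since $\ph(t)$ is non-decreasing and $\ph(t)/t$ is non-increasing, \eqref{goal} follows from \eqref{critical}.

\medskip\noindent\emph{The case $\ka>0$.}
Put $\rho'=\rho/\sqrt n$ and $l=\ka n$. Let $\nu$ be normalised Lebesgue measure on $B(z,\rho'/4)\cap\Delta(F_j,r/2)$. Let $r/(8\sqrt n)\le R\le\rho'$. A cube of side $R$ that meets $\supp\nu$ lies in a ball of radius $O(R)$ centred on $F_j$. By the LSP, its measure is at most $A(R/\rho')^l$ for a constant $A$. All such cubes lie in $B(z,O(\rho))\cap\Delta(F_j,O(R))$, which has volume $\ll\rho^lR^{n-l}$. After enlarging $A$, a grid therefore contains at most $A(\rho'/R)^l$ of them.

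Fix a large integer $m=m(n,l,A)$. We take
\[
b_i=2^{e_i},\qquad e_i-m-\min\{i,I-i\}\in\{0,1\}\qquad(1\le i\le I).
\]
For given $I$, the sum $\sum e_i$ takes every value from $S_I=mI+\lfloor I^2/4\rfloor$ to $S_I+I$. Also $S_{I+1}\le S_I+I$ when $I>2m$. So for large $j$ we can arrange that
\[
\frac r{8\sqrt n}<\rho'\delta_I\le\frac r{4\sqrt n}.
\]
Apply case (b) of Lemma \ref{inflate} in the coordinates $(x-z)/\rho'$, and let $\Phi$ be the resulting map in the original coordinates. It is supported in $B$, and \eqref{volume} gives $|\Phi(B\cap\Delta(F_j,r))|\ge(\rho'/2)^n$.

The ratios $b_i$ are bounded at both ends of the range of scales, and this is what avoids a loss at the critical exponent. Precisely, let $k=\min\{i,I-i\}$. Then $b_{i+1}\le2^{m+k+2}$, while both $1/\delta_i$ and $\delta_i/\delta_I$ are at least $2^{k^2/2}$. Hence, for every fixed $\eta>0$,
\begin{equation}\label{slack}
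b_{i+1}^D\ll\min\{\delta_i^{-\eta},(\delta_i/\delta_I)^\eta\}.
\end{equation}
Take $\eta=\theta/n$ with $\theta$ from {\bf(L)}, decreasing $\theta$ if necessary so that $\ka+\eta<1$. By \eqref{backward} and \eqref{slack}, the Lipschitz constant of $\Phi^{-1}$ is $\ll\sum_i\delta_i^{1-\ka-\eta}\ll1$. By \eqref{forward}, \eqref{slack} and \eqref{critical},
\begin{align*}
|u(x)-u(y)|&\ll\rho\,\delta_I^\ka\sum_{i<I}\Big(\frac{\delta_i}{\delta_I}\Big)^{\ka+\eta}\min\Big\{1,\frac t{\rho'\delta_i}\Big\}\\
&\ll\lambda^{1-\ka}\ph(r)\min\big\{t/r,\ (t/r)^{\ka+\eta}\big\}.
\end{align*}
For $t\le r$ we have $\ph(r)t/r\le\ph(t)$. For $t\ge r$, condition {\bf(L)} gives $\ph(r)(t/r)^{\ka+\eta}\le\ph(t)$. This proves \eqref{goal} and Theorem \ref{main}. Corollary \ref{power} follows by choosing $h$ close to the identity. \qed

\subsection{Proofs of Theorem \ref{shapes} and Corollary \ref{falconer}}

Let $U\supset E$ be open, let $B=\overline B(z,\rho)$ be any small ball, and put $\rho'=\rho/\sqrt n$. Frostman's lemma gives a probability measure $\nu$ on a compact subset of $E\cap B(z,\rho'/4)$ with $\nu(B(x,R))\ll f(R)/\rho^n$. Apply case (a) of Lemma \ref{inflate} in the coordinates $(x-z)/\rho'$, with
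\[
b_i=(8n+8+i)^2,\qquad M_i\ll f(\rho'\delta_i)/\rho^n,\qquad N_i=(2/\delta_i)^n .
\]
Put $s_i=\rho'\delta_i$, and take $I$ so large that $\Delta(\supp\nu,2\sqrt n\,s_I)\subset U$. Then $|\Phi(U\cap B)|\ge(\rho'/2)^n$. For $t=|x-y|\le2\rho$, estimate \eqref{forward} becomes
\[
|u(x)-u(y)|\ll\sum_i(i+1)^{2D}f(s_i)^{1/n}\min\{1,t/s_i\}.
\]
There are $O(\log(1/t))$ indices with $s_i\ge t$, and for them $f(s_i)^{1/n}t/s_i\le f(t)^{1/n}$. For the other indices $f(s_i)\le(s_i/t)^\theta f(t)$, which decays geometrically. So the sum is $\ll f(t)^{1/n}\log^{2D+1}(1/t)$. The same computation with $r^n$ in place of $f(r)$ turns \eqref{backward} into the bound $\ll t\log^{2D+1}(1/t)$. With $\gamma=2D+2$, all sufficiently small balls are therefore $(c,\ep)$-good. Vitali's theorem and Lemma \ref{baire} complete the proof of Theorem \ref{shapes}.

If $E$ has large intersection in dimension $s$, apply Theorem \ref{shapes} with $f(r)=r^t$ and $n\alpha<t<s$. This gives one direction of Corollary \ref{falconer}. For the converse, fix $0<t<t'<n\alpha<s$ and choose $\beta<1$ with $n/\beta+t'-n\alpha\le n$. Let $h$ be as in the corollary and let $B$ have small radius $r$. Then $h(B)$ contains a ball of radius $\gg r^{1/\beta}$. So every cover of $E\cap B$ by balls of radii $r_i\le r$ satisfies $\sum r_i^{n\alpha}\gg r^{n/\beta}$, and hence
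\[
\sum_ir_i^{t'}\gg r^{t'-n\alpha+n/\beta}\ge r^n .
\]
Thus Theorem \ref{shapes} applies with $f(r)=r^{t'}$. It supplies the hypothesis of Lemma \ref{content} for $f(r)=r^t$. The proof of that lemma gives $\cH^t_\infty(E\cap B(x,r))=r^t$ for all $r\le1$. \qed

\section{Proof of Theorem \ref{metric}}\label{metricproof}

\subsection{Strategy}

Following \cite{KMZ,MN}, we pass to a subset with a tree structure. Two points of a compact set lie in the same \emph{$R$-component} if they are joined by a finite chain in the set with steps at most $R$. There are finitely many $R$-components. They are compact and more than $R$ apart. For a compactly supported measure $\nu$, put
\[
e_p(\nu):=\sum_C\nu(C)^2,
\]
where $C$ runs through the $2^{-p}$-components of $\supp\nu$. Fix a ball $B_0$, which we may take small and with compact closure. We first construct a non-zero finite measure $\nu$ on a compact subset of $B_0\cap\La(\U)$ with
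\begin{equation}\label{energy}
\sum_{p\ge0}\frac{e_p(\nu)}{f(2^{-p})}<\infty .
\end{equation}
We then distribute the components of $\supp\nu$ among the cubes of $Y$.

\subsection{The measure $\nu$}

We use a standard ball carving argument.

\begin{lemma}\label{carve}
Let $\sigma$ be a finite measure with compact support $S\subset B_0$, and let $R>0$ and $A\in\N$. One can remove from $S$ a relatively open set of measure $\ll\sigma(S)/A$ so that every $R$-component of the remainder has diameter at most $6AR$.
\end{lemma}

\begin{proof}
We may assume that $AR\le\diam S$. Take a maximal $AR$-separated subset of $S$. For each of its points $y$, remove the lightest of the $A$ disjoint annuli
\[
\{x:(A+2k)R<d(x,y)<(A+2k+2)R\},\qquad0\le k<A .
\]
The balls $B(y,3AR)$ have bounded overlap by \eqref{reg} and doubling, which gives the bound on the measure. Every point of $S$ is within $AR$ of some $y$, and no chain with steps at most $R$ can cross a removed annulus.
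\end{proof}

\begin{lemma}\label{step}
Let $\sigma\le M\mu$ be a measure of mass at most $1$ with compact support in $B_0$, and let $\ep>0$. There is $P$ such that the following holds for all $N\in\N$ and $\eta>0$. By moving mass a distance at most $\eta$ and deleting mass at most $\ep$, one can turn $\sigma$ into a measure $\sigma'$ with bounded density, with compact support in $B_0\cap U_N$, and with
\[
\sum_{p>P}e_p(\sigma')/f(2^{-p})\le\ep .
\]
\end{lemma}

\begin{proof}
Let $\theta$ satisfy both {\bf(L)} and {\bf(U)}. Fix $D>\theta$ such that $g(AR)\ll A^Dg(R)$ for $A\ge1$. The parameters $a\ge1$, $\lambda\in(0,1)$ and $P$ are chosen at the end.

Apply Lemma \ref{cover} in $B_0$, using only large indices $j_i\ge N$. We obtain disjoint balls $B_i$ of radii $\rho_i=\lambda\tU_{j_i}<\eta/2$ which carry all but $\ep/2$ of $\sigma$. We may assume that $r_i:=\U_{j_i}<\rho_i$. Spread the mass $\sigma(B_i)$ uniformly, with respect to $\mu$, over $\frac12B_i\cap\Delta(F_{j_i},r_i/2)$, and call the result $\sigma_i$. By \eqref{reg} and the LSP, for all $x$ and $R$,
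\[
\sigma_i(B(x,R))\ll Mg(\rho_i)^{1-\ka}\min\{g(R)^\ka,\ g(R)g(r_i)^{\ka-1}\}.
\]
By {\bf(L)} and {\bf(U)}, the function $r^{-2\theta}g(r)^{1-\ka}$ is non-decreasing. Hence $g(\rho_i)^{1-\ka}\le\lambda^{2\theta}f(r_i)/g(r_i)^\ka$. Put $t_i(R)=\min\{R/r_i,r_i/R\}$. Using {\bf(L)} when $R\ge r_i$ and {\bf(U)} when $R\le r_i$, we obtain, for small $R$ and all $A\ge1$,
\begin{equation}\label{piece}
\sigma_i(B(x,7AR))\ll M\lambda^{2\theta}A^D\,t_i(R)^\theta f(R).
\end{equation}

Let $R=2^{-p}$ with $p>P$. If $\rho_i>2R$, then $\supp\sigma_i$ is more than $R$ away from the other supports. Apply Lemma \ref{carve} to each such $\sigma_i$ with $A=\lceil a\,t_i(R)^{-\theta/(2D)}\rceil$. By \eqref{piece}, each resulting component has mass $\ll M\lambda^{2\theta}a^Dt_i(R)^{\theta/2}f(R)$.

Apply Lemma \ref{carve} also to the sum of the $\sigma_i$ with $\rho_i\le2R$, taking $A=\lceil R^{-\theta/(2D)}\rceil$. This mass has moved by at most $4R$. So each resulting component has mass $\ll MA^Dg(R)\ll MR^{\theta/2}f(R)$, by {\bf(U)}.

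Make these deletions for all $p>P$, and let $\sigma'$ be what is left of $\sum_i\sigma_i$. For each fixed $c>0$, the sums $\sum_pt_i(2^{-p})^c$ are bounded uniformly in $i$. Hence the deleted mass is $\ll a^{-1}+2^{-P\theta/(2D)}$, and
\[
\sum_{p>P}e_p(\sigma')/f(2^{-p})\ll M\lambda^{2\theta}a^D+M2^{-P\theta/2}.
\]
Choose $a$ large, then $\lambda$ small and $P$ large. None of these choices depends on $N$ or $\eta$.
\end{proof}

Let $\nu_0$ be the normalised restriction of $\mu$ to a compact ball in $B_0$. Obtain $\nu_{k+1}$ from $\nu_k$ by Lemma \ref{step}, with $\ep=2^{-k-2}$, $N=k+1$, $P=P_{k+1}$ and $\eta=\eta_k$. We take $(P_k)$ strictly increasing and $\eta_{k+1}\le\eta_k/2$. Since $\eta_k$ is chosen after $P_{k+1}$, we may require two more things for $k\ge1$. First, the closed $2\eta_k$-neighbourhood of $\supp\nu_k$ lies in $B_0\cap U_k$. Second, for $p\le P_{k+1}$, the closed $2\eta_k$-neighbourhoods of distinct $2^{-p}$-components of $\supp\nu_k$ are more than $2^{-p}$ apart.

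Let $\nu$ be a weak limit point of $(\nu_k)$. It has mass at least $1/2$, and its support lies in $B_0\cap\La(\U)$. After stage $k$, mass moves by at most $2\eta_k$ in total. So for $p\le P_{k+1}$, components cannot merge or gain mass, and $e_p(\nu)\le e_p(\nu_k)$. Summing over $P_k<p\le P_{k+1}$ and then over $k$ proves \eqref{energy}.

\subsection{The map $h$}

\begin{lemma}\label{bins}
Let $v_1,\dots,v_L>0$ and $a_1,\dots,a_m\ge\gamma>0$. If $\sum_l(v_l-v_l^2/\gamma)\ge\sum_ka_k$, then there are $m$ disjoint groups of the $v_l$ such that the $k$th group has sum at least $a_k$.
\end{lemma}

\begin{proof}
Take the $v_l$ in decreasing order, and close the $k$th group as soon as its sum reaches $a_k$. A closed group with last element $v$ has sum less than $a_k+v$ and sum of squares at least $va_k\ge v\gamma$. It therefore contributes less than $a_k$ to $\sum(v_l-v_l^2/\gamma)$. So does an unfinished group. Running out of numbers would thus contradict the hypothesis.
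\end{proof}

Normalise so that $\nu$ has mass $2$ and $\mu_Y$ has mass $1$. By \eqref{energy}, there are numbers $\ep_p$ decreasing to $0$ and a large $P$ such that
\[
\sum_{p\ge P}e_p(\nu)/\gamma_p\le1,\qquad\text{where }\gamma_p:=\ep_pf(2^{-p}).
\]
For $p\ge P$, let $\cQ_p$ be the last generation of Christ's cubes in which every cube has measure at least $\gamma_p$. These families are nested, and $g_Y(\diam Q)\ll\gamma_p$ for $Q\in\cQ_p$.

Say that the $2^{-p}$-components of $\supp\nu$ have level $p$. For $C$ of level $p$, put
\[
v_p(C):=\nu(C)-\sum_{q>p}\frac1{\gamma_q}\sum_{C'\subset C\text{ of level }q}\nu(C')^2 .
\]
If $C'$ runs through the components of level $p+1$ in $C$, then
\begin{equation}\label{value}
v_p(C)=\sum_{C'}\Big(v_{p+1}(C')-\frac{\nu(C')^2}{\gamma_{p+1}}\Big)
\le\sum_{v_{p+1}(C')>0}\Big(v_{p+1}(C')-\frac{v_{p+1}(C')^2}{\gamma_{p+1}}\Big).
\end{equation}
In the same way, the sum of $v_P(C)-v_P(C)^2/\gamma_P$ over the components of level $P$ with $v_P(C)>0$ is at least $1$. Lemma \ref{bins} therefore assigns to the cubes $Q\in\cQ_P$ disjoint families $\mathcal S_P(Q)$ of such components, so that the following holds with $p=P$:
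\[
\sum_{C\in\mathcal S_p(Q)}v_p(C)\ge\mu_Y(Q)\qquad(Q\in\cQ_p).
\]
By \eqref{value} and Lemma \ref{bins}, we can pass from $p$ to $p+1$. The components of level $p+1$ inside members of $\mathcal S_p(Q)$ are distributed among the cubes of $\cQ_{p+1}$ inside $Q$, and the displayed inequality is preserved.

Let $K$ be the compact set of points that lie in an assigned component at every level $p\ge P$. Each $x\in K$ determines nested cubes $Q_p(x)\in\cQ_p$. Let $h(x)$ be the common point of their closures. If $2^{-p-1}<d(x,y)\le2^{-p}$ with $p\ge P$, then $Q_p(x)=Q_p(y)$. The function $f$ is doubling because $f/g$ is non-increasing, so
\[
g_Y\big(d(h(x),h(y))\big)\ll\gamma_p\ll\ep_pf(d(x,y)).
\]
In particular $h$ is continuous. Every family $\mathcal S_p(Q)$ is non-empty, so by compactness $h(K)$ meets the closure of every cube. Thus $h(K)$ is compact and dense, and $h(K)=Y$. \qed

\section{An application of Theorem \ref{main}: Systems of linear forms}\label{application}

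Let $k,m\ge1$ with $n:=km>1$, and put $l=m(k-1)$. Identify $\R^n$ with the $k\times m$ real matrices, and write $\|\cdot\|$ for the supremum norm. Let $\psi:\N\to(0,\infty)$ satisfy $\psi(q)/q\to0$. Let $W(\psi)$ be the set of $x\in\R^n$ such that
\[
\|\mathbf qx+\mathbf p\|<\psi(\|\mathbf q\|)
\]
for infinitely many $(\mathbf p,\mathbf q)\in\Z^m\times(\Z^k\setminus\{0\})$. The Khintchine--Groshev theorem, in the form proved in \cite{BVKG}, states that $W(\psi)$ has full measure if $\sum q^{k-1}\psi(q)^m=\infty$. No monotonicity is required. The series below decides whether $\cH^s(W(\psi))$ is zero or infinite \cite{ABer}. It also decides whether $W(\psi)$ has full measure in some $s/n$-H\"older coordinates.

\begin{theorem}
Let $l<s<n$ and
\[
\Sigma:=\sum_{q=1}^\infty q^{k+m-1}\Big(\frac{\psi(q)}q\Big)^{s-l}.
\]
If $\Sigma<\infty$, then every locally $s/n$-H\"older map $\R^n\to\R^n$ sends $W(\psi)$ to a null set. If $\Sigma=\infty$ and $\omega$ is any modulus, then a generic $h\in\cG(t^{s/n},\omega)$ sends $W(\psi)$ to a set of full measure.
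\end{theorem}

\begin{proof}
The planes $F_{\mathbf p,\mathbf q}=\{x:\mathbf qx+\mathbf p=0\}$ have dimension $l$ and satisfy the LSP with $\ka=l/n$. The Euclidean distance from $x$ to $F_{\mathbf p,\mathbf q}$ is $|\mathbf qx+\mathbf p|/|\mathbf q|$.

Within a fixed ball, the solutions with $\|\mathbf q\|=q$ lie near $O(q^{k+m-1})$ planes. Those near one plane are covered by $O((\psi(q)/q)^{-l})$ balls of radius $\psi(q)/q$. So $\Sigma<\infty$ implies $\cH^s(W(\psi))=0$, and the first assertion follows.

Suppose that $\Sigma=\infty$. Enumerate the planes with $\|\mathbf p\|\le q^2$, where $q=\|\mathbf q\|$, and give them the widths $\U=\psi(q)/(kq)$. These widths tend to $0$, and $\La(\U)\subset W(\psi)$. For $f(r)=r^s$ we have $\tU=\U^{(s-l)/m}$. Put
\[
\tilde\psi(q):=\frac qm\Big(\frac{\psi(q)}{kq}\Big)^{(s-l)/m}.
\]
For fixed $x$ and large $q$, a solution of $\|\mathbf qx+\mathbf p\|<\tilde\psi(q)$ has $\|\mathbf p\|\le q^2$. Hence $W(\tilde\psi)\subset\La(\tU)$. The series $\sum q^{k-1}\tilde\psi(q)^m$ is a constant multiple of $\Sigma$, so $\La(\tU)$ has full measure. Theorem \ref{main} now applies.
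\end{proof}

For example, let $k=1$ and $\psi(q)=q^{-\tau}$ with $\tau>1/n$. The simultaneously $\tau$-approximable points of $\R^n$ can be mapped onto a set of full measure by a locally $\alpha$-H\"older homeomorphism if and only if $\alpha\le\frac{n+1}{n(1+\tau)}$.

\end{document}
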